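\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\perm}{perm}
\DeclareMathOperator{\dc}{dc}

\title{A one-column proof of the Alper--Bogart--Velasco bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Alper, Bogart and Velasco showed that a form of degree at least $3$ whose singular locus has codimension $c\ge 5$ has determinantal complexity at least $c+1$. We give a simpler proof, valid over every field. After a rank estimate of von zur Gathen, which we reprove, it uses only the Laplace expansion along one column and the rank--nullity theorem.
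\end{abstract}
\maketitle

\section{Introduction}

Fix a field $k$ and a polynomial $f\in k[x_1,\dots,x_n]$. We write $\Sing(f)$ for the set of common zeros of $f$ and its first partial derivatives. This set, and its codimension in affine $n$-space, are taken over an algebraic closure of $k$.

\begin{definition}
An $m\times m$ matrix $L(x)$ of polynomials of degree at most $1$ with $\det L(x)=f(x)$ is called a \emph{determinantal expression} for $f$ of \emph{size} $m$. The least possible size is the \emph{determinantal complexity} $\dc(f)$.
\end{definition}

The purpose of this note is to simplify the proof of the following result.

\begin{theorem}[{Alper--Bogart--Velasco \cite{ABV}}]\label{T:main}
Over an arbitrary field, every form $f$ of degree $d>2$ with $\codim\Sing(f)>4$ satisfies
\[
\dc(f)\ge \codim\Sing(f)+1 .
\]
\end{theorem}

The best-known application in \cite{ABV} concerns the $3\times3$ permanent in characteristic different from $2$. Its singular locus has codimension $6$, so the theorem and Grenet's expression of size $7$ \cite{Gre} give $\dc(\perm_3)=7$. Over $\mathbb{C}$ and in large degree, stronger bounds are now available by other methods; see \cite{She1}, and \cite{KV} for power sums. These do not contain Theorem~\ref{T:main}, which also covers cubics and positive characteristic.

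The proof in \cite{ABV} starts from von zur Gathen's observation \cite{vzG} that $L(0)$ must have rank $m-1$. It then brings $L(0)$ to the form $\operatorname{diag}(0,1,\dots,1)$ and expands the determinant to second order. The expansion shows that the first row and column parametrize a linear space on a nondegenerate quadric. One bounds the dimension of that space by the theory of isotropic subspaces, with a separate check in characteristic $2$. Finally one shows that $f$ lies in the square of the ideal generated by this row and column. The recent treatments for permanents in \cite[\S2]{She2} and \cite[\S\S3--4]{Hof} take the same route through a normal form and an isotropic subspace, and organize the expansion by a Schur complement.

We keep von zur Gathen's observation and replace the rest by a count on one column. Suppose that this column consists of linear forms spanning a space of dimension $r$. Making the column vanish costs $r$ linear conditions. At the points where it vanishes, $f$ is singular exactly when the cofactors of the column lie in the $(m-r)$-dimensional space of linear relations among its entries. Because $d>2$, the constant and linear terms of the cofactors already lie in that space. We will see that $m-r-1$ further linear conditions then suffice, for a total of $m-1$. The diagonal form, the second-order expansion, the quadric and the ideal are no longer needed, and characteristic $2$ requires no attention.

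\subsection*{Acknowledgements}
Proposition~\ref{P:rank} and its proof are due to von zur Gathen \cite[Thm.~3.1]{vzG}, in the generality of \cite[Prop.~2.1]{ABV}. The plan of finding a linear space inside $\Sing(f)$ comes from \cite{ABV}, and the space obtained below is theirs (Remark~\ref{R:compare}). The subspace on which one column vanishes is a familiar tool, used for example in \cite[\S3.1]{Ju}. So is the description of the gradient of a determinant by kernel vectors; see \cite[\S2.1]{She3}. What appears to be new is the count by relations and cofactors of a single column.

\section{Proofs}

A determinantal expression remains one after extending the field, so we take $k$ to be algebraically closed. The \emph{left kernel} of a matrix $M$ is the space of row vectors $w$ with $wM=0$.

The first statement is the only one that needs any geometry. We use Krull's theorem in the following form: if $s$ regular functions on an irreducible affine variety of dimension $N$ have a common zero, then their zero set has dimension at least $N-s$.

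\begin{proposition}[von zur Gathen]\label{P:rank}
Suppose that $\codim\Sing(f)>4$, and that $L$ is a determinantal expression for $f$ of size $m\ge2$. Then $\rank L(x)\ge m-1$ for every $x\in k^n$.
\end{proposition}

\begin{proof}
Let $Y$ be the variety of $m\times m$ matrices of rank at most $m-2$. It is irreducible, being the image of the multiplication map on $k^{m\times(m-2)}\times k^{(m-2)\times m}$. Its dimension is $m^2-4$: where the upper left block of size $m-2$ is invertible, the entries outside the lower right $2\times2$ block are free and determine that block.

The set $L^{-1}(Y)$ is isomorphic to the subset of pairs $(x,M)\in k^n\times Y$ satisfying the $m^2$ equations $L(x)=M$. If it is nonempty, its dimension is therefore at least $n-4$. But the determinant and its partial derivatives, the cofactors, vanish on $Y$, so $L^{-1}(Y)\subseteq\Sing(f)$ by the chain rule. Hence $L^{-1}(Y)$ is empty.
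\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:main}]
Let $L$ be a determinantal expression for $f$ of size $m\ge d$, and put $A=L(0)$. Since $\det A=f(0)=0$, constant column operations of determinant $1$ let us assume that the first column of $A$ is zero. The first column of $L(x)$ is then $Bx$ for a constant $m\times n$ matrix $B$. Let $K\subseteq k^n$ be the kernel of $B$ and let $W$ be its left kernel, so that
\[
\codim K+\dim W=m .
\]

Let $C(x)$ be the row vector of cofactors of the first column of $L(x)$. Write $q$ for its constant part and $C_1(x)$ for its linear part. By Proposition~\ref{P:rank}, $A$ has a nonzero minor of size $m-1$. This minor must omit the first column, so $q\ne0$. Laplace expansion gives
\begin{equation}\label{E:laplace}
C(x)L(x)=(f(x),0,\dots,0).
\end{equation}
In particular $f(x)=C(x)Bx$, and the product rule yields
\begin{equation}\label{E:gradient}
f(x)=0\quad\text{and}\quad \nabla f(x)=C(x)B\qquad\text{for }x\in K .
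\end{equation}

As $d>2$, neither $f$ nor $\nabla f$ has a constant or linear term. Comparing these terms in \eqref{E:laplace}, and then in \eqref{E:gradient}, we find
\begin{align*}
qA&=0, & qL(x)&=-C_1(x)A &&\text{for }x\in k^n,\\
q&\in W, & C_1(x)&\in W &&\text{for }x\in K .
\end{align*}
Thus $x\mapsto qL(x)$ is a linear map from $K$ to $WA=\{wA: w\in W\}$. The target has dimension at most $\dim W-1$, because $A$ kills the nonzero vector $q\in W$. So the kernel $S\subseteq K$ of this map has codimension in $k^n$ at most
\[
\codim K+\dim W-1=m-1 .
\]

For $x\in S$, both $q$ and $C(x)$ lie in the left kernel of $L(x)$, the latter by \eqref{E:laplace} and $f(x)=0$. This kernel is a line by Proposition~\ref{P:rank}. Hence $C(x)$ is a multiple of $q$, and $\nabla f(x)=C(x)B=0$. Therefore $S\subseteq\Sing(f)$, and $\codim\Sing(f)\le m-1$.
\end{proof}

\begin{remark}
The hypothesis $d>2$ is what puts $C_1(K)$ inside $W$. For a row $y$ and a column $x$ of $r$ variables each, the matrix
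\[
\begin{pmatrix}0&-y\\ x&I_r\end{pmatrix}
\]
has determinant $yx$, whose singular locus has codimension $2r$. Here $W$ is spanned by $q=(1,0,\dots,0)$, while $C_1=(0,y)$. This step fails, and for $r\ge3$ so does the bound.
\end{remark}

\begin{remark}\label{R:compare}
If $A=\operatorname{diag}(0,1,\dots,1)$, then $q=(1,0,\dots,0)$, and $S$ is the space on which the first row and column of $L$ vanish. This is the space used in \cite{ABV}. The simplification lies in the proofs that $S$ is large and that it is singular, both of which are read off from the single identity \eqref{E:laplace}.
\end{remark}

\end{document}
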